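\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\la}{\lambda}
\newcommand{\vac}{\varnothing}
\newcommand{\Sym}{\mathfrak{S}}
\renewcommand{\thesection}{\S\arabic{section}}
\newtheorem{theorem}{Theorem}[section]
\renewcommand{\thetheorem}{\arabic{section}.\arabic{theorem}}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\begin{center}
{\large\bf REDUCED SCHUR FUNCTIONS\\ AND\\ THE LAPLACE EXPANSION}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\setcounter{section}{-1}
\section{Introduction}

This note derives the formula of Ariki, Nakajima and Yamada for $r$-reduced
Schur functions from one Laplace expansion of a determinant.

Fix an integer $r\geq 2$. For a Young diagram $\la$ with $n$ boxes, put
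$$
S_\la(t)=\sum_{m_1+2m_2+\cdots=n}\chi^\la(1^{m_1}2^{m_2}\cdots)\,
\frac{t_1^{m_1}t_2^{m_2}\cdots}{m_1!\,m_2!\cdots},
$$
where $\chi^\la$ is the corresponding irreducible character of $\Sym_n$.
The $r$-reduced Schur function $S^{(r)}_\la(t)$ is its value at
$t_r=t_{2r}=\cdots=0$. It lies in $P^{(r)}=\Q[t_j\,;\,r\nmid j]$.
The main theorem of \cite{ANY} expands $S^{(r)}_\la$ in those $S^{(r)}_\mu$
for which the $r$-quotient of $\mu$ has empty $0$-th component.

The proof in \cite{ANY} presents $P^{(r)}$ by generators and relations,
finds a basis by a filtration and a count, and checks that the proposed
expansion satisfies the relations. The shortest route we know in later work
goes through the action of the power sums on cores and quotients
\cite{LL,Le}, of which \cite[\S4]{JL} is a recent account. (We cite
\cite{LL,Le} from memory, and nothing below depends on them.) On that route
one applies the Murnaghan--Nakayama rule both to a diagram and to its
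quotient, and matches $jr$-hooks with $j$-hooks together with their signs.
This identifies multiplication by $p_{jr}$ with multiplication by a sum of
$r$ copies of $p_j$, and one then computes modulo the ideal of these sums.
For an odd prime $r$ and another choice of the empty component, Gramain and
Marciuk \cite{GM} find the coefficients by means of wreath products.

Our proof uses no basis theorem, Murnaghan--Nakayama rule or intertwining
operator. We write $S^{(r)}_\la(t)$ as an ordinary Schur polynomial evaluated
at finitely many complex numbers, and expand its alternant along the residue
classes of the exponents. The formula then holds for each term separately,
and the $r$-sign is just the sign of a permutation of columns.

The ingredients are old. Sorting exponents by residues goes back to
Littlewood and Richardson \cite{LR,Li}; see \cite{A} for the history. Laplace
expansions of Schur-type determinants are used, for instance, in \cite{R,Ma}.
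The expansion of a conjugate Schur function in $r-1$ sets of variables already
occurs in the proof of \cite[Proposition 3.4]{ANY}. What we have not seen
elsewhere is the evaluation that makes the formula true term by term.

Sections 1 and 2 fix notation and recall textbook facts. Section 3 contains
the theorem and its proof. In Section 4 the basis of $P^{(r)}$ and the
character identity are obtained as consequences.

\section{Schur Functions and Power Sums}

For a finite family $z=(z_1,\ldots,z_m)$ of complex numbers, let $s_\la(z)$
and $p_j(z)=\sum_a z_a^j$ be the values of the Schur function and the power
sum. Put $\Delta(z)=\prod_{a<b}(z_a-z_b)$. Empty products and empty
determinants equal $1$. We write $\la'$ for the transpose of $\la$, and define
the Littlewood--Richardson coefficients by
$$
s_{\nu_1}\cdots s_{\nu_l}=\sum_\la LR^\la_{\nu_1\cdots\nu_l}\,s_\la .
$$
We take four facts from \cite[Chapter I, \S\S3, 5, 7]{M}.

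\begin{proposition}\label{facts}
\begin{enumerate}
\item[(1)] If $\la$ has at most $m$ rows, then
$$\det\bigl(z_a^{\la_i+m-i}\bigr)_{1\leq a,i\leq m}=\Delta(z)\,s_\la(z).$$
\item[(2)] If $p_j(z)=jt_j$ for $1\leq j\leq|\la|$, then $s_\la(z)=S_\la(t)$.
\item[(3)] $S_\la(-t)=(-1)^{|\la|}S_{\la'}(t)$.
\item[(4)] For finite families $Z_1,\ldots,Z_l$,
$$
s_\la(Z_1,\ldots,Z_l)=\sum_{\nu_1,\ldots,\nu_l}
LR^\la_{\nu_1\cdots\nu_l}\,s_{\nu_1}(Z_1)\cdots s_{\nu_l}(Z_l).
$$
\end{enumerate}
\end{proposition}

Any values of the first few power sums are attained by distinct numbers.

\begin{lemma}\label{point}
Let $N>n$ and let $t_1,\ldots,t_n$ be complex numbers. There are distinct
complex numbers $x_1,\ldots,x_N$ with $p_j(x)=jt_j$ for $1\leq j\leq n$.
\end{lemma}
\noindent{\bf Proof.}
By Newton's identities, the conditions amount to prescribing the values
$e_1,\ldots,e_n$ of the first $n$ elementary symmetric functions. Put
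$f(u)=u^N-e_1u^{N-1}+\cdots+(-1)^ne_nu^{N-n}$, and take the roots of $f(u)-c$,
where $c$ is not a critical value of $f$. $\blacksquare$

\section{Cores, Quotients and Signs}

Let $N$ be a multiple of $r$ and let $\la$ have at most $N$ rows. For
$0\leq k\leq r-1$, suppose that $n_k$ of the numbers $\la_i+N-i$
$(1\leq i\leq N)$ are congruent to $k$ modulo $r$. In decreasing order they are
$$
\beta_{k,i}(\la)=k+r\bigl(\la[k]_i+n_k-i\bigr)\qquad(1\leq i\leq n_k)
$$
for a unique Young diagram $\la[k]$ with at most $n_k$ rows. The tuple
$(\la[0],\ldots,\la[r-1])$ is the $r$-quotient of $\la$. The $r$-core $\la_c$
is the diagram with the same $n_k$ and with empty quotient. Neither depends on
$N$. Moreover, $\la\mapsto(\la_c;\la[0],\ldots,\la[r-1])$ is a bijection from
Young diagrams to $r$-cores paired with $r$-tuples of Young diagrams, and
\begin{equation}\label{size}
|\la|=|\la_c|+r\sum_{k=0}^{r-1}|\la[k]|
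\end{equation}
(see \cite[\S2.7]{JK}). For fixed $N$, the $n_k$ depend only on the core.

As in \cite{ANY}, list the pairs $(k,i)$ in the order
$$
(0,1),(1,1),\ldots,(r-1,1),(0,2),(1,2),\ldots,
$$
omitting those with $i>n_k$. The $r$-sign $\delta_r(\la)$ is the sign of the
permutation that sorts the resulting list of the $\beta_{k,i}(\la)$ into
decreasing order.

Only products $\delta_r(\la)\delta_r(\mu)$ with $\la_c=\mu_c$ occur in the
theorem, and these do not depend on $N$. Indeed, removing an $r$-hook of leg
length $l$ lowers one $\beta_{k,i}$ by $r$, past exactly $l$ of the others.
So $\delta_r(\la)\delta_r(\la_c)$ is $-1$ to the sum of the leg lengths
removed on the way from $\la$ to $\la_c$. In particular, the theorem reads the
same if this last sign is taken as the definition of the $r$-sign.

\section{Main Theorem}

The result to be proved is \cite[Theorem 3.1]{ANY}.

\begin{theorem}[Ariki--Nakajima--Yamada]\label{main}
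Every Young diagram $\la$ satisfies
$$
S^{(r)}_\la(t)=(-1)^{|\la[0]|}\delta_r(\la)
\sum_{\mu,\nu_1,\ldots,\nu_{r-1}}
LR^{\la[0]'}_{\nu_1\cdots\nu_{r-1}}
\Bigl(\prod_{k=1}^{r-1}LR^{\mu[k]}_{\nu_k\,\la[k]}\Bigr)
\delta_r(\mu)\,S^{(r)}_\mu(t).
$$
Here the $\nu_k$ range over all Young diagrams, and $\mu$ over those with
$|\mu|=|\la|$, $\mu_c=\la_c$ and $\mu[0]=\vac$.
\end{theorem}

Put $n=|\la|$, fix a multiple $N>n$ of $r$, and let $n_0,\ldots,n_{r-1}$ be
the numbers attached to $\la$ in Section 2. Let $I=(I_0,\ldots,I_{r-1})$ range
over the decompositions of $\{1,\ldots,N\}$ into disjoint subsets with
$\#I_k=n_k$. Given $x_1,\ldots,x_N$, we write $Y_k$ for the family
$(x_a^r)_{a\in I_k}$, leaving its dependence on $I$ understood.

\begin{lemma}\label{laplace}
If $x_1,\ldots,x_N$ are distinct, there are numbers $w_I$ such that
$$
\delta_r(\mu)\,s_\mu(x)=\sum_I w_I\prod_{k=0}^{r-1}s_{\mu[k]}(Y_k)
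$$
for all $\mu$ with $|\mu|=n$ and $\mu_c=\la_c$.
\end{lemma}
\noindent{\bf Proof.}
Such a $\mu$ has fewer than $N$ rows and has the same $n_k$ as $\la$. By
Proposition \ref{facts}(1) and the definition of $\delta_r$,
$$
\delta_r(\mu)\,\Delta(x)\,s_\mu(x)
=\det\bigl(x_a^{\beta_{k,i}(\mu)}\bigr)_{a,\,(k,i)}.
$$
Take the Laplace expansion along the $r$ groups of columns $k=0,\ldots,r-1$.
Its terms are indexed by the $I$, and their signs do not depend on $\mu$. By
Proposition \ref{facts}(1) again, the minor in the rows $I_k$ and the $k$-th
group of columns is
$$
\det\bigl(x_a^k\,(x_a^r)^{\mu[k]_i+n_k-i}\bigr)_{a\in I_k,\ 1\leq i\leq n_k}
=\Bigl(\prod_{a\in I_k}x_a^k\Bigr)\Delta(Y_k)\,s_{\mu[k]}(Y_k).
$$
Only the last factor involves $\mu$. Divide by $\Delta(x)\neq0$.
$\blacksquare$

\medskip
\noindent{\bf Proof of Theorem \ref{main}.}
Both sides are polynomials, so it suffices to compare them at a complex point
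$t$ with $t_r=t_{2r}=\cdots=0$. Choose $x$ by Lemma \ref{point}. Then
$s_\mu(x)=S^{(r)}_\mu(t)$ for all $\mu$ of size $n$.

Fix $I$. For $1\leq j\leq|\la[0]|$ we have $jr\leq n$ by (\ref{size}), and hence
$$
p_j(Y_0)+p_j(Y_1,\ldots,Y_{r-1})=p_{jr}(x)=0.
$$
Parts (2) and (3) of Proposition \ref{facts} therefore give
$$
s_{\la[0]}(Y_0)=(-1)^{|\la[0]|}\,s_{\la[0]'}(Y_1,\ldots,Y_{r-1}).
$$
Expand the right side by part (4), multiply by
$\prod_{k\geq1}s_{\la[k]}(Y_k)$, and expand each product
$s_{\nu_k}(Y_k)s_{\la[k]}(Y_k)$. The result is
$$
\prod_{k=0}^{r-1}s_{\la[k]}(Y_k)
=(-1)^{|\la[0]|}\sum_{\mu,\nu_1,\ldots,\nu_{r-1}}
LR^{\la[0]'}_{\nu_1\cdots\nu_{r-1}}
\Bigl(\prod_{k=1}^{r-1}LR^{\mu[k]}_{\nu_k\,\la[k]}\Bigr)
\prod_{k=0}^{r-1}s_{\mu[k]}(Y_k).
$$
The range of summation is that of the theorem. Indeed, each tuple
$(\vac,\mu[1],\ldots,\mu[r-1])$ that arises has total size
$\sum_{k\geq0}|\la[k]|$, so it is the quotient of a unique $\mu$ of size $n$
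with core $\la_c$.

Now multiply by $w_I$ and sum over $I$. By Lemma \ref{laplace}, the product on
the left becomes $\delta_r(\la)S^{(r)}_\la(t)$ and the last product on the
right becomes $\delta_r(\mu)S^{(r)}_\mu(t)$. $\blacksquare$

\section{A Basis and Modular Characters}

The basis theorem \cite[Proposition 3.3]{ANY}, on which the original proof
rests, now follows from the formula. The count below is the one made there.

\begin{corollary}\label{basis}
The functions $S^{(r)}_\mu(t)$ with $\mu[0]=\vac$ form a basis of $P^{(r)}$.
\end{corollary}
\noindent{\bf Proof.}
The $S_\la$ span $\Q[t_1,t_2,\ldots]$, so the given functions span $P^{(r)}$ by
Theorem \ref{main}. With $\deg t_j=j$, the function $S^{(r)}_\mu$ is
homogeneous of degree $|\mu|$. Put $\phi(q)=\prod_{j\geq1}(1-q^j)$. Splitting
off the $0$-th component of the quotient and using (\ref{size}), we get
$$
\sum_{\mu[0]=\vac}q^{|\mu|}=\frac{\phi(q^r)}{\phi(q)}
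=\prod_{r\nmid j}\frac1{1-q^j}.
$$
This is the Hilbert series of $P^{(r)}$, so the spanning set is a basis.
$\blacksquare$

\medskip
Call a conjugacy class of $\Sym_n$ $r$-regular if none of its cycle lengths is
divisible by $r$. Comparing coefficients of monomials in $t$ recovers
\cite[Theorem 5.1]{ANY}.

\begin{corollary}
The identity of Theorem \ref{main} remains true when each $S^{(r)}_\mu$ is
replaced by the restriction of $\chi^\mu$ to the $r$-regular classes. The
restrictions with $|\mu|=n$ and $\mu[0]=\vac$ form a $\Z$-basis of the lattice
generated by the restrictions of all characters of $\Sym_n$.
\end{corollary}
\noindent{\bf Proof.}
The coefficients of $S^{(r)}_\mu$ are the values of $\chi^\mu$ on the
$r$-regular classes, up to nonzero factors independent of $\mu$. This gives the
identity, whose coefficients are integers. Linear independence is Corollary
\ref{basis}. $\blacksquare$

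\begin{thebibliography}{ANY}

\bibitem[A]{A} S. Albion, Character factorisations, $z$-asymmetric partitions
and plethysm, arXiv:2501.18520.

\bibitem[ANY]{ANY} S. Ariki, T. Nakajima and H.-F. Yamada, Reduced Schur
functions and the Littlewood--Richardson coefficients, J. London Math. Soc.
(2) {\bf 59} (1999), 396--406. Statements are numbered as in
arXiv:q-alg/9506021.

\bibitem[GM]{GM} J.-B. Gramain and A. Marciuk, Restriction of characters to
subgroups of wreath products and basic sets for the symmetric group,
arXiv:1908.03474.

\bibitem[JK]{JK} G. James and A. Kerber, {\it The Representation Theory of the
Symmetric Group}, Addison-Wesley, 1981.

\bibitem[JL]{JL} N. Jing and N. Liu, Modular Schur functions and Macdonald
characters, arXiv:2611.31879.

\bibitem[LL]{LL} B. Leclerc and S. Leidwanger, Schur functions and affine Lie
algebras, J. Algebra {\bf 210} (1998), 103--144.

\bibitem[Le]{Le} S. Leidwanger, Basic representations of $A^{(1)}_{n-1}$ and
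$A^{(2)}_{2n}$ and the combinatorics of partitions, Adv. Math. {\bf 141}
(1999), 119--154.

\bibitem[Li]{Li} D. E. Littlewood, Modular representations of symmetric
groups, Proc. Roy. Soc. London Ser. A {\bf 209} (1951), 333--353.

\bibitem[LR]{LR} D. E. Littlewood and A. R. Richardson, Immanants of some
special matrices, Quart. J. Math. {\bf 5} (1934), 269--282.

\bibitem[M]{M} I. G. Macdonald, {\it Symmetric Functions and Hall
Polynomials}, 2nd ed., Oxford University Press, 1995.

\bibitem[Ma]{Ma} C. Mar\'{\i}n, Schur polynomials twisted by roots of unity and
reciprocal pairs: exactly three factors, and where they vanish,
arXiv:2608.09619.

\bibitem[R]{R} H. Riedtmann, Overlap identities for Littlewood--Schur
functions, arXiv:1805.07250.

\end{thebibliography}

\end{document}
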